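\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\setlist{topsep=3pt, itemsep=2pt}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tsp}{\mathsf{tsp}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\early}{\mathsf{early}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\title{Online Food Delivery Beyond Trees:\\ Tight Bounds in Terms of the Largest Bond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online food delivery problem, $k$ uncapacitated vehicles carry orders from a restaurant to customers in a road network, and the goal is to minimize the maximum flow time. Guo, Li, Luo and Zhang gave an $O(1)$-competitive algorithm for trees and an $\Omega(n)$ lower bound for general $n$-vertex graphs.

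We extend their positive result to all graphs, with the optimal dependence on the graph. Let $b(G)$ be the size of a largest bond (inclusion-minimal edge cut) of $G$, so that trees have $b=1$. Our main result is a deterministic $O(b(G))$-competitive algorithm for any edge lengths and any number of vehicles. It runs in polynomial time when $b(G)$ is bounded. Conversely, \emph{every} graph $G$ has a weighted subdivision on which every online algorithm, even a randomized one, has ratio $\Omega(b(G))$. Thus, when customers may live anywhere along the roads, a family of networks admits a constant ratio if and only if its bonds have bounded size.
\end{abstract}

\section{Introduction}
A restaurant that delivers its own food has to decide, without knowing future orders, which orders should share a trip. Guo, Li, Luo and Zhang~\cite{GLLZ} modeled this as the \emph{Online Food Delivery Problem} (FDP). The road network is a graph $G$ with edge lengths, and $k$ unit-speed vehicles are based at a depot $o$. Requests appear over time at vertices of $G$, and each must be loaded at $o$ after its release and carried to its vertex. The \emph{flow time} of a request is the time from its release to its delivery, and the objective is the largest flow time. Throughout this paper the vehicles are uncapacitated; with capacity $2$, no constant ratio is possible even on a tree with five vertices~\cite{GLLZ}.

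The objective is sensitive to very small routing errors. If the optimum keeps all vehicles busy, an algorithm that drives slightly more than the optimum falls further and further behind. Approximate tours and low-distortion tree embeddings are therefore of no direct use.

The main theorem of~\cite{GLLZ} is an efficient $O(1)$-competitive algorithm on trees. The same paper proves an $\Omega(n)$ lower bound on $n$-vertex planar graphs of bounded pathwidth. To our knowledge, trees have remained the most general networks with a known constant ratio in the absence of speed augmentation. We identify the property of trees that is responsible, and determine how the ratio grows as this property is relaxed.

\subsection{Our Results}
A \emph{bond} of a connected graph $G=(V,E)$ is the set of edges between $A$ and $V\setminus A$, where both sets are nonempty and induce connected subgraphs. Let $b(G)$ be the largest size of a bond. A \emph{subdivision} of $G$ is obtained by inserting new vertices into edges, which models customers who live along a road. Subdividing does not change $b(G)$.

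Our first result says that a large bond is always an obstacle.

\begin{theorem}\label{thm:LB}
Let $G$ be a connected graph with a depot and with $b=b(G)\ge 2$. There is a subdivision $G'$ of $G$ with edge lengths on which the following hold for single-vehicle FDP, regardless of running time.
\begin{enumerate}[label=(\ref{thm:LB}\alph*),leftmargin=*]
\item Every deterministic online algorithm has competitive ratio at least $b/4$.
\item Every randomized online algorithm has competitive ratio at least $b/8$.
\end{enumerate}
For every $k$, the same bounds hold for $k$ vehicles on $k$ copies of such a graph $G'$ glued at the depot.
\end{theorem}

If $G$ consists of $b$ parallel edges, then $G'$ has $3b+2$ vertices and unit lengths. So the $\Omega(n)$ lower bound of~\cite{GLLZ} already holds on series-parallel graphs.

Our main result says that there is no other obstacle. We prove it for a finer parameter, the \emph{width} $w$, which also depends on the lengths and the depot. Informally, remove a ball around the depot and count the roads that enter one remaining component; $w$ is the largest such count. Section~\ref{sec:prelim} gives the definition and shows that $w\le b(G)$.

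\begin{theorem}[Main Result]\label{thm:main}
There is a deterministic online algorithm for uncapacitated FDP, on any connected graph $G$ and with any number $k$ of vehicles, whose competitive ratio is at most
\[
128w+60\;\le\;128\,b(G)+60 .
\]
For $k=1$ the ratio is at most $48w+12$. The running time is $(2w)^{O(w)}$ times a polynomial in the input size.
\end{theorem}

The main theorem of~\cite{GLLZ} is the case $w=1$. (Our constants there are $188$ and $60$, against the $192$ and $64$ given by the analysis in the arXiv version of~\cite{GLLZ}. Neither paper optimizes them.) Theorem~\ref{thm:main} also gives efficient $O(1)$-competitive algorithms for the following networks, with any number of vehicles.
\begin{itemize}
\item Cactus graphs with arbitrary lengths. Every bond lies in one block, so $b\le2$.
\item More generally, graphs in which every block is a tree plus at most $r=O(1)$ edges. Here $b\le r+1$.
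\item Unit-length grids with $h=O(1)$ rows and any number of columns. These can have arbitrarily large bonds, but $w\le4h$: at most $2h$ vertices lie at any given distance from $o$, and each has at most two neighbors closer to $o$.
\end{itemize}

The two theorems together give a characterization.

\begin{coro}
For every connected graph $G$ with a depot, the best competitive ratio that can be guaranteed on all weighted subdivisions of $G$ is $\Theta(b(G))$, with or without randomization. A family of graphs closed under subdivision admits an $O(1)$-competitive algorithm for all edge lengths if and only if $b$ is bounded on the family, and in that case it admits an efficient one.
\end{coro}

The lower bound uses the inserted vertices. We do not claim that $b(G)$ is the right answer when requests are confined to the original vertices of $G$.

Finally, the running time in Theorem~\ref{thm:main} cannot be made polynomial in $w$ unless $\mathrm{P}=\mathrm{NP}$. This follows by changing the parameters in a reduction from~\cite{GLLZ}.

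\begin{theorem}\label{thm:hard}
For every constant $c\ge1$, it is NP-hard to approximate offline single-vehicle FDP within a factor of $O(b(G)^c)$.
\end{theorem}

\subsection{An Overview of Techniques}
We keep the outer framework of~\cite{GLLZ}. Requests are collected into \emph{bundles}, bundles are broken into \emph{groups} that fit into short trips, and the trips are dispatched first-in-first-out. This works if, over any period, our trips are no longer in total than the optimal ones, up to an additive term that does not grow with the period. In~\cite{GLLZ} this is derived from the submodularity of tour length on a tree. Tour length is not submodular on general graphs, so we form both bundles and groups in a different way.

Our argument rests on a saving that is available in every graph. A shortest tour uses each edge at most twice, so it crosses a cut of $w$ edges at most $2w$ times. If many more than $w$ optimal trips cross this cut, merging them saves most of their crossings. We apply this to a laminar family of \emph{regions} whose boundaries partition the edges.

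To form bundles, let $F$ bound the optimum and consider a time window of length $4wF$. If a region has no request for $F$ consecutive time units, no optimal trip serves its requests from both sides of this pause, and we can separate them there for free. If a region has no such pause, many optimal trips enter it. The saving then pays for two tours to traverse \emph{all} of its boundary edges twice, which lets us repair connectivity and parity. To form groups, we cut a shortest tour of the bundle at points close to the depot, and charge the detours to the rest of the same saving.

The lower bound follows the pattern of those in~\cite{GLLZ}: force an early binary choice, make a wrong choice slightly wasteful, and repeat. As in their construction for capacity $2$, the choice is a parity. Here it arises without capacities, because a closed walk crosses a bond an even number of times.

\subsection{Other Related Works}
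\noindent{\bfseries Online Routing and Flow Time}\ \ For one vehicle on a star, Guo, Luo, Tang and Zhang~\cite{stars} gave an $8/3$-competitive algorithm and a lower bound of $2$. That case is close to broadcast scheduling, where first-in-first-out is $2$-competitive for maximum flow time~\cite{CEGK,CIM}. If requests have their own pickup points, no constant ratio is possible even on three points~\cite{Krumke}. Lu, Ren, Liu and Tang~\cite{LRLT} recently obtained constant ratios on general metrics for a different objective, the distance traveled plus the sum over batches of the longest wait in each batch.\medskip

\noindent{\bfseries Bonds, Layerings and Tour Splitting}\ \ Duarte et al.~\cite{bond} study the computation of the largest bond; our algorithm does not need to compute it. Our regions are a weighted form of the layering partition of Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}. Cutting one long tour into pieces and joining them to the depot is a classical method~\cite{FHK,HR}. Its usual analysis loses a constant factor against the optimum, which we cannot afford here.

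\subsection{Organization}
Section~\ref{sec:prelim} defines the problem and the width. Section~\ref{sec:alg} gives the algorithm when an upper bound on the optimum is known. Appendix~\ref{app:guess} removes this assumption and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:hard} and~\ref{thm:LB} are proved in Appendices~\ref{app:hard} and~\ref{app:LB}.

\section{Preliminary}\label{sec:prelim}
Let $G=(V,E)$ be a connected loopless graph with lengths $\ell:E\to\mathbb{R}_{>0}$, shortest-path distance $d$, and depot $o$. A request $\rho$ has a release time $r_\rho\ge0$ and a location $v_\rho\in V\setminus\{o\}$. We say that a request is \emph{in} a vertex set if its location is.

A \emph{trip} consists of a start time, a closed walk from $o$, and a set of requests that are released by the start time and located on the walk. Each of them is served when the walk first reaches its location.\footnote{In~\cite{GLLZ} a trip meets $o$ only at its two ends. This changes nothing, since a closed walk can be driven as several consecutive trips of that kind.} A solution gives each of the $k$ vehicles a sequence of trips that do not overlap in time, so that every request is served once. We write $F^*$ for the optimal maximum flow time. An online algorithm knows $G,\ell,o$ and $k$, learns each request at its release time, and cannot change a trip once it has started. It is $\beta$-competitive if its (expected) maximum flow time is at most $\beta F^*$ on every input.

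Call a solution \emph{tidy} if every trip serves some request and returns to $o$ along a shortest path after its last delivery. Any solution, and any online algorithm, can be made tidy without changing a service time.

\begin{claim}\label{clm:opt}
Let $F\ge F^*$. In a tidy optimal solution, every trip starts at most $F$ after the release of each of its requests, so these release times differ by at most $F$. Every trip has length at most $2F$ and stays within distance $F$ of $o$.
\end{claim}
\begin{proof}
Each request of a trip is released no later than the start, and is served within $F$ of its release. This gives the first statement, and shows that the last delivery occurs within $F$ of the start. The way back takes no longer than that. A closed walk from $o$ of length at most $2F$ stays within distance $F$ of $o$.
\end{proof}

\noindent{\bf Regions and Width}\ \ View every edge as a segment of its length. Along an edge $uv$, the distance from $o$ rises at unit rate to the peak value $(d(o,u)+d(o,v)+\ell(uv))/2$ and then falls at unit rate; either part may be empty. Let $0=\delta_0<\delta_1<\cdots$ list all peak values and all values $d(o,v)$, $v\in V$. Let $\hat G$ be the subdivision of $G$ that has a vertex at every point whose distance from $o$ is some $\delta_j$, and call $j$ the \emph{level} of that vertex. Then $\hat G$ has polynomial size. Each of its edges has a \emph{lower end} at some level $j-1$, an \emph{upper end} at level $j$, and length $\delta_j-\delta_{j-1}$. Every vertex other than $o$ is the upper end of some edge.

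A \emph{region} of level $j\ge1$ is the vertex set $D$ of a connected component of the subgraph of $\hat G$ induced by the levels $j,j+1,\ldots$. Its \emph{boundary} $\partial D$ is the set of edges of $\hat G$ with exactly one end in $D$. These edges all join levels $j-1$ and $j$, so they have a common length $\ell_D=\delta_j-\delta_{j-1}$. The \emph{width} is
\[
w=\max_D|\partial D| .
\]

The following facts are immediate. Any two regions are nested or disjoint. A vertex $v$ of level $j\ge1$ lies in exactly one region of each level $1,\ldots,j$, and we denote the smallest of these by $D(v)$. Hence
\begin{equation}\label{eq:dist}
d(o,v)=\sum_{D\ni v}\ell_D .
\end{equation}
An edge with upper end $v$ belongs to $\partial D(v)$ and to no other boundary, so the boundaries partition the edges of $\hat G$. If its lower end $u$ is not $o$, then $D(v)\subsetneq D(u)$.

\begin{lemma}
Subdividing edges does not change $b(G)$, and $w\le b(G)$.
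\end{lemma}
\begin{proof}
Subdivide an edge $uv$ by a new vertex $x$. A bond of $G$ gives a bond of the same size in the new graph, by putting $x$ on the side of $u$. Conversely, take a bond of the new graph, and let $A$ be the side containing $x$. If $A\ne\{x\}$, then $A$ contains a neighbor of $x$, and contracting $x$ into it gives a bond of $G$ of the same size. If $A=\{x\}$, the bond has size $2$ and $uv$ lies on a cycle of $G$. Deleting $uv$ from a spanning tree that contains it then defines a bond of $G$ of size at least $2$.

Now let $D$ be a region of level $j$. It is connected. From any vertex outside $D$, repeatedly descending one level leads to $o$ without entering $D$. So the complement of $D$ is connected too, and $|\partial D|\le b(\hat G)=b(G)$.
\end{proof}

\section{Online Uncapacitated FDP on Graphs of Width $w$}\label{sec:alg}
In this section the algorithm is given a number $F\ge F^*$ and an \emph{origin} $a$, a time before which no request is released. One may think of $a=0$; other origins are used in Appendix~\ref{app:guess}. We show how to achieve maximum flow time $O(w)\cdot F$.

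We construct walks in $\hat G$. A closed walk from $o$ in $\hat G$ becomes a walk in $G$ that is no longer, if we visit its request locations in the same order along shortest paths. For a set $X$ of requests, let $\tsp(X)$ be the minimum length of a closed walk from $o$ in $\hat G$ that visits all locations of $X$ and stays within distance $F$ of $o$. Then $\tsp(\emptyset)=0$ and $\tsp(X\cup Y)\le\tsp(X)+\tsp(Y)$.

By Euler's theorem, closed walks correspond to connected multigraphs with even degrees. Deleting two copies of an edge of multiplicity at least $3$ preserves both properties and the vertex set. In particular, a walk attaining $\tsp(X)$ uses each edge at most twice.

\subsection{Partitioning the Requests into Bundles}
Let $W=4wF$. For $i\ge1$, \emph{window} $i$ is the interval $[a+(i-1)W,\,a+iW)$, and $R_i$ is the set of requests released in it. We divide each window into $4w$ half-open \emph{slots} of length $F$. Sets with index $0$ are empty.

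A region $D$ is \emph{busy} in window $i$ if in every slot of the window some request in $D$ is released. Otherwise it is \emph{quiet}. A region that contains a busy region is busy, and the inclusion-maximal quiet regions are pairwise disjoint. Algorithm~\ref{alg:bundle} forms the bundles $B_1,B_2,\ldots$.

\begin{algorithm}[ht]
\caption{Forming the Bundles}\label{alg:bundle}
\begin{algorithmic}[1]
\For{$i=1,2,3,\ldots$, at time $a+iW$}
  \For{every maximal quiet region $D$ of window $i$}
    \State choose a slot of window $i$ in which no request in $D$ is released; call it the \emph{pause} of $D$
  \EndFor
  \State $R_i^\late\gets$ the requests of $R_i$ that are in a maximal quiet region and are released after its pause
  \State $R_i^\early\gets R_i\setminus R_i^\late$
  \State output $B_i:=R_{i-1}^\late\cup R_i^\early$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Upper Bound on Tour Lengths of Bundles}
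Fix a tidy optimal solution. Let $\calO_i$ be the set of its trips whose earliest request is released in window $i$, and let $\len(\calO_i)$ be their total length. For a region $D$, let $n^i_D$ be the number of trips of $\calO_i$ that serve a request in $D$. Define
\[
S_i=\sum_D\ell_D\,(n^i_D-2w)^+,\qquad\text{where } z^+=\max\{z,0\}.
\]
Among the requests served by $\calO_i$, let $X_i$ be those in $R_i^\early$, and let $Y_i$ be all the others. These objects appear only in the analysis. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:merge}
For every $i\ge1$, we have $\tsp(X_i)+\tsp(Y_i)+2S_i\le\len(\calO_i)$.
\end{lemma}

We first record what the choice of the pauses guarantees.

\begin{claim}\label{clm:pause}
The following hold for every $i\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $B_i=Y_{i-1}\cup X_i$.
\item If $D$ is a maximal quiet region of window $i$, then no trip of $\calO_i$ serves both a request of $X_i$ in $D$ and a request of $Y_i$ in $D$.
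\item If $D$ is busy in window $i$, then $n^i_D\ge2w$.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{clm:opt}, every request of $Y_i$ either belongs to $R_i^\late$ or is released in the first slot of window $i+1$.

(a) A request released in the first slot of a window is early, as it cannot come after a pause of that window. So $Y_i\subseteq B_{i+1}$, and clearly $X_i\subseteq B_i$. Both the sets $X_1,Y_1,X_2,Y_2,\ldots$ and the bundles partition the requests, which gives equality.

(b) A request of $X_i$ in $D$ is released before the pause of $D$, and a request of $Y_i$ in $D$ is released after it. Their release times differ by more than $F$.

(c) Pick a request in $D$ from each of the slots $2,4,\ldots,4w$. Their release times differ pairwise by more than $F$, so they are served by $2w$ different trips. Each is released at least $F$ after the window begins, so these trips belong to $\calO_i$.
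\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Busy and quiet refer to window $i$. Let $U$ be the set of vertices of $\hat G$ that lie in no quiet region; it consists of $o$ and all $v$ for which $D(v)$ is busy. Let $K$ be the union of the boundaries of the busy regions, which is the set of edges whose upper end is in $U$.

The lower end of an edge of $K$ is also in $U$, because a region containing a busy region is busy. So from any vertex of $U$ we can descend to $o$ along $K$, and the graph $(U,K)$ is connected. If $v\in U\setminus\{o\}$, then $D(v)$ contains a request, whose location is at least as far from $o$ as $v$ is. Thus $U$ lies within distance $F$ of $o$.

An edge outside $K$ has its upper end $v$ in a maximal quiet region $D$. If its lower end $u$ is not in $D$, then $D=D(v)$, and either $u=o$ or $D(u)\supsetneq D$ is busy; so $u\in U$. Consequently, every trip of $\calO_i$ decomposes into edges of $K$ and \emph{excursions}. An excursion is a walk on edges outside $K$ that has both ends in $U$ and all inner vertices in a single maximal quiet region.

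Assign an excursion of a trip $P$ into a region $D$ to $X_i$ if $P$ serves a request of $X_i$ in $D$, and to $Y_i$ otherwise. Let $Z\in\{X_i,Y_i\}$. By Claim~\ref{clm:pause}(b), every request of $Z$ is located in $U$ or on an excursion assigned to $Z$. Build a multigraph $H_Z$ in three steps.
\begin{enumerate}
\item Take $(U,K)$ together with all excursions assigned to $Z$. This multigraph is connected and contains $o$ and all locations of $Z$. All its vertices of odd degree are in $U$.
\item Pair up the vertices of odd degree, join each pair by a path in $(U,K)$, and add the symmetric difference of these paths. Now all degrees are even.
\item While some edge has multiplicity at least $3$, delete two of its copies.
\end{enumerate}
The result lies within distance $F$ of $o$, so its length is at least $\tsp(Z)$.

For a region $D$, let $x_D$ be the number of times the trips of $\calO_i$ traverse edges of $\partial D$. Let $y_D$ be the total multiplicity of these edges in $H_{X_i}$ and $H_{Y_i}$. A trip that serves a request in $D$ enters and leaves $D$, so $x_D\ge2n^i_D$. By step~3, $y_D\le4w$. We also have $y_D\le x_D$:
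\begin{itemize}
\item If $D$ is quiet, then $\partial D$ is disjoint from $K$. So all copies of its edges come from excursions, and each excursion was assigned only once.
\item If $D$ is busy, then $y_D\le4w\le2n^i_D\le x_D$ by Claim~\ref{clm:pause}(c).
\end{itemize}
Therefore $x_D-y_D\ge(2n^i_D-4w)^+$ for every $D$. As the boundaries partition the edges,
\[
\len(\calO_i)-\tsp(X_i)-\tsp(Y_i)\;\ge\;\sum_D\ell_D(x_D-y_D)\;\ge\;2S_i.\qedhere
\]
\end{proof}

\subsection{Breaking Bundles into Short Trips}
With many vehicles, the tour of a bundle can be much longer than $W$. We now break it into short trips, and pay for this with the terms $S_i$ left over in Lemma~\ref{lem:merge}.

Let $s=(10w+4)F$, and let $T$ be a closed walk attaining $\tsp(B_i)$. Every edge of $T$ has length at most $F$, since it joins two consecutive levels within distance $F$ of $o$. Scanning $T$ from its start, we can thus divide it into consecutive subwalks $T_1,\ldots,T_m$ with lengths in $[s,s+F)$, followed by a remainder of length less than $s$. Possibly $m=0$. In each $T_h$, choose an occurrence of a vertex $u_h$ that is closest to $o$.

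Cut $T$ at $u_1,\ldots,u_m$ into $m+1$ parts, and join both ends of each part to $o$ by shortest paths. Assign every request of $B_i$ to one part that visits its location. The requests assigned to a part form a \emph{group}; empty groups are dropped. Each group has a closed walk, which we convert into a walk in $G$. Let $p_i$ be the total length of the walks of the groups of $B_i$.

\begin{lemma}\label{lem:split}
The following hold for every $i\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The walk of every group has length at most $(20w+12)F$. This needs only that all locations of $B_i$ are within distance $F$ of $o$, and not that $F\ge F^*$.
\item $p_i\le\tsp(B_i)+S_{i-1}+S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each part lies within two consecutive subwalks, counting the remainder as one. With the two connections to $o$, its length is at most $2(s+F)+2F=(20w+12)F$.

(b) Let $m_D$ be the number of indices $h$ with $u_h\in D$. By~\eqref{eq:dist},
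\[
p_i\le\tsp(B_i)+2\sum_{h=1}^m d(o,u_h)=\tsp(B_i)+\sum_D 2m_D\,\ell_D .
\]
So it suffices to show, for every region $D$ with $m_D\ge1$, that
\begin{equation}\label{eq:charge}
2m_D\le(n^{i-1}_D-2w)^++(n^i_D-2w)^+ .
\end{equation}

Let $\lambda$ be the length that $T$ spends on edges with at least one end in $D$. If $u_h\in D$, then all of $T_h$ lies in $D$, since $T_h$ is connected and has no vertex of lower level than $u_h$. Hence $\lambda\ge m_Ds$.

For an upper bound on $\lambda$ we use the optimality of $T$. It crosses $\partial D$ at most $2w$ times, so it makes at most $w$ visits to $D$. Replace each visit, including the edges by which it enters and leaves, by a shortest path to $o$ followed by a shortest path from $o$. This removes length $\lambda$ and adds at most $2wF$. The new walk still visits every vertex outside $D$ that $T$ visits.

Now append the $\nu:=n^{i-1}_D+n^i_D$ trips of $\calO_{i-1}\cup\calO_i$ that serve a request in $D$, which adds at most $2\nu F$. By Claim~\ref{clm:pause}(a), the resulting closed walk visits all locations of $B_i$. It also stays within distance $F$ of $o$, so it is no shorter than $T$. Thus $\lambda\le2F(w+\nu)$.

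The two bounds on $\lambda$ give $\nu\ge(5w+2)m_D-w$. Since $m_D\ge1$, we get $\nu-4w\ge2m_D$, which implies~\eqref{eq:charge}.
\end{proof}

\begin{coro}\label{coro:backlog}
For all $1\le h\le i$, we have
\begin{equation}\label{eq:backlog}
p_h+\cdots+p_i\le k\big((i-h)W+2W+3F\big).
\end{equation}
\end{coro}
\begin{proof}
By Lemma~\ref{lem:split}(b) and Claim~\ref{clm:pause}(a), $p_j\le(\tsp(Y_{j-1})+S_{j-1})+(\tsp(X_j)+S_j)$. Summing over $j$ and applying Lemma~\ref{lem:merge} gives $p_h+\cdots+p_i\le\sum_{j=h-1}^i\len(\calO_j)$. The trips in this sum start no earlier than $a+(h-2)W$. By Claim~\ref{clm:opt} they start by $a+iW+F$ and end by $a+iW+3F$. They are driven by $k$ vehicles, so~\eqref{eq:backlog} follows.
\end{proof}

\subsection{Scheduling the Trips Greedily}
When a bundle is output, its groups join a first-in-first-out queue. Whenever a vehicle is idle and the queue is nonempty, the vehicle takes the first group and drives its walk. We use the following standard bound, which also appears in~\cite{GLLZ}, and include its short proof.

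\begin{lemma}\label{lem:fifo}
Suppose that every walk has length at most $L$, and that for all $t\le t'$ the walks joining the queue during $[t,t']$ have total length at most $k(t'-t+\Delta)$. Then every walk is completed within time $\Delta+2L(k-1)/k$ of joining the queue.
\end{lemma}
\begin{proof}
Consider a walk of length $p$ that joins at time $r$ and starts at time $t_1$. Let $t_0\le t_1$ be the earliest time such that all vehicles are busy throughout $[t_0,t_1)$. Just before $t_0$ some vehicle is idle, so the queue is empty. Hence $t_0\le r$, and at most $k-1$ walks that joined before $t_0$ are unfinished at $t_0$. All other walks driven during $[t_0,t_1)$ joined during $[t_0,r]$. Thus $k(t_1-t_0)\le(k-1)L+k(r-t_0+\Delta)-p$. Rearranging gives $t_1+p-r\le\Delta+(L+p)(k-1)/k$.
\end{proof}

By Lemma~\ref{lem:split}(a) and Corollary~\ref{coro:backlog}, the lemma applies with $L=(20w+12)F$ and $\Delta=2W+3F$. Every request joins the queue within $2W$ of its release. So the maximum flow time is at most $4W+3F+2L=(56w+27)F$.

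It remains to bound the running time. Windows with $R_{i-1}\cup R_i=\emptyset$ can be skipped, and everything except finding $T$ takes polynomial time. To find $T$ we use a tree decomposition of $\hat G$. The root bag is $\{o\}$. Each region $D$ has a bag consisting of the at most $2w$ ends of the edges of $\partial D$, and these bags are arranged by inclusion of regions. A vertex $v\ne o$ occurs in the bag of $D(v)$ and otherwise only in bags of children of $D(v)$, and $o$ occurs only in the root bag and its children. Every edge lies in a bag, so this is a valid decomposition.

We seek a shortest connected multigraph with even degrees and multiplicities at most $2$ that contains $o$ and the locations of $B_i$, and uses no vertex farther than $F$ from $o$. This is found by the textbook dynamic program for Steiner tree on a tree decomposition~\cite[Section~7.3]{book}, with one extra bit per vertex. A state records which vertices of the bag are used, how they are partitioned into components so far, and the parities of their degrees. There are $(2w)^{O(w)}$ states per bag, which gives the time bound of Theorem~\ref{thm:main}.

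\begin{thebibliography}{99}
\bibitem{BCD} A.~Brandst\"adt, V.~Chepoi and F.~Dragan. Distance approximating trees for chordal and dually chordal graphs. \emph{Journal of Algorithms} 30, 1999.
\bibitem{CEGK} J.~Chang, T.~Erlebach, R.~Gailis and S.~Khuller. Broadcast scheduling: algorithms and complexity. \emph{ACM Transactions on Algorithms} 7, 2011.
\bibitem{CIM} C.~Chekuri, S.~Im and B.~Moseley. Minimizing maximum response time and delay factor in broadcast scheduling. In \emph{ESA}, 2009.
\bibitem{CD} V.~Chepoi and F.~Dragan. A note on distance approximating trees in graphs. \emph{European Journal of Combinatorics} 21, 2000.
\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{bond} G.~L. Duarte, H.~Eto, T.~Hanaka, Y.~Kobayashi, Y.~Kobayashi, D.~Lokshtanov, L.~L.~C. Pedrosa, R.~C.~S. Schouery and U.~S. Souza. Computing the largest bond and the maximum connected cut of a graph. arXiv:2007.04513, 2020.
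\bibitem{FHK} G.~N. Frederickson, M.~S. Hecht and C.~E. Kim. Approximation algorithms for some routing problems. \emph{SIAM Journal on Computing} 7, 1978.
\bibitem{GLLZ} X.~Guo, S.~Li, K.~Luo and Y.~Zhang. Online food delivery to minimize maximum flow time. arXiv:2110.15772, 2021. Published as ``Minimizing the maximum flow time in the online food delivery problem'' in \emph{ISAAC}, 2022, and \emph{Algorithmica}, 2024.
\bibitem{stars} X.~Guo, K.~Luo, Z.~G. Tang and Y.~Zhang. The online food delivery problem on stars. \emph{Theoretical Computer Science}, 2022.
\bibitem{HR} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Mathematics of Operations Research} 10, 1985.
\bibitem{Krumke} S.~O. Krumke, W.~E. de~Paepe, D.~Poensgen, M.~Lipmann, A.~Marchetti-Spaccamela and L.~Stougie. On minimizing the maximum flow time in the online dial-a-ride problem. In \emph{WAOA}, 2005.
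\bibitem{LRLT} T.~Lu, R.~Ren, S.~Liu and K.~Tang. Online service with per-batch maximum delays. arXiv:2608.18577, 2026.
\end{thebibliography}

\appendix
\section{Guessing $F$ Online: Proof of Theorem~\ref{thm:main}}\label{app:guess}
Like~\cite{GLLZ}, we use doubling. The algorithm proceeds in \emph{runs} that feed one common queue. A run has a guess $F$ and an origin $a$. It applies the procedure of Section~\ref{sec:alg} to all requests, past and future, that earlier runs did not put in the queue. The first run has $a=0$, and its guess is the smallest edge length of $G$. This is at most $F^*$ if there is any request.

At time $t=a+iW$, the run performs two tests before it puts the groups of $B_i$ in the queue. It checks that all locations of $R_i$ are within distance $F$ of $o$. If so, it computes the groups and checks~\eqref{eq:backlog} for all $h\le i$. If either test fails, the groups are discarded, and a new run starts with guess $2F$ and origin $t-2W$. This origin is valid, because every request not yet in the queue belongs to $R_{i-1}$ or to a later window. The new windows have length $2W$, so the first of them ends at the current time $t$ and is processed at once.

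Removing requests does not increase the optimum. So by Claim~\ref{clm:opt} and Corollary~\ref{coro:backlog}, a run whose guess is at least $F^*$ never fails. From now on, let $F$ and $W=4wF$ refer to the last run; then $F\le2F^*$. Whichever run handles a request, the request joins the queue within $2W$ of its release. By Lemma~\ref{lem:split}(a), its walk has length at most $L=(20w+12)F$.

Different runs occupy time intervals with disjoint interiors. Each run obeys~\eqref{eq:backlog}, with its own guess, for the bundles that it puts in the queue. The guesses are $F,F/2,F/4,\ldots$, so the walks joining the queue during any interval $[t,t']$ have total length at most $k(t'-t)+2k(2W+3F)$. By Lemma~\ref{lem:fifo}, every flow time is at most
\[
2W+2(2W+3F)+\frac{k-1}{k}\cdot2L=(24w+6)F+\frac{k-1}{k}(40w+24)F .
\]
Since $F\le2F^*$, this is at most $(128w+60)F^*$, and at most $(48w+12)F^*$ when $k=1$. The number of runs is logarithmic in the ratio of $F^*$ to the smallest edge length, and hence polynomial in the input size. This proves Theorem~\ref{thm:main}.

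\section{Hardness of Offline FDP: Proof of Theorem~\ref{thm:hard}}\label{app:hard}
We use the repetition argument of~\cite[Appendix~B]{GLLZ} with more copies. We may assume that $c$ is an integer. Let $\bar G$ be a connected simple graph with $q\ge3$ vertices and unit lengths, and let $N=q^{2c+2}$. Glue $N$ copies of $\bar G$ at one vertex $o$ to obtain $G$. Every bond of $G$ lies in one copy, so $b(G)\le q^2$. At time $(h-1)q$, release a request at every vertex of the $h$-th copy other than $o$.

If $\bar G$ is Hamiltonian, then $F^*\le q$. Otherwise the vehicle drives at least $q+1$ in each copy. In a tidy solution, the last delivery then occurs no earlier than $N(q+1)-q$. The last release is at time $(N-1)q$, so $F^*\ge N$. The gap between the two cases is $N/q\ge q\cdot b(G)^c$, which proves the theorem.

\section{Lower Bound on the Competitive Ratio: Proof of Theorem~\ref{thm:LB}}\label{app:LB}

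\subsection{The Instance}
Let $N=2k(b+1)+2$. Fix a bond of $G=(V,E)$ of size $b$, with sides $A\ni o$ and $V\setminus A$. Replace each of its edges by a path of four unit-length edges, called a \emph{spoke}. Number the spokes $0,\ldots,b-1$. The inner vertices of a spoke are its \emph{positions} $1,2,3$, counted from $A$. Give all other edges length $\eta=1/(3|V|N(2b+2))$. This defines $G'$. We work with $k$ copies of $G'$ glued at $o$; the single-vehicle statement is the case $k=1$.

Requests come in \emph{demands}. A demand is a set of requests released together on one spoke, and it has one of three types:
\begin{itemize}
\item a \emph{full} demand has requests at positions $1,2,3$, and weight $4$;
\item a \emph{joker} has one request, at position $2$, and weight $4$;
\item a \emph{filler} has one request, at position $1$, and weight $2$.
\end{itemize}

The input is determined by bits $\xi_1,\ldots,\xi_N$ and has $N$ phases. Phase $h$ consists of one joker, then $b+\xi_h$ full demands, and then $b$ fillers. Number all demands $0,1,2,\ldots$ in this order. Demand $j$ is placed on spoke $j\bmod b$, and its release time $t_j$ is the total weight of the preceding demands. Every copy of $G'$ receives this same sequence. Let $\Lambda$ be the total weight of the sequence.

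\begin{lemma}\label{lem:offline}
For every choice of the bits, $F^*\le8$.
\end{lemma}
\begin{proof}
Give each copy its own vehicle, and first pretend that $\eta=0$. If $b+\xi_h$ is even, split the full demands of phase $h$ into consecutive pairs. If it is odd, do the same with the joker and the full demands together. Serve a pair by driving out along the spoke of its first demand and back along the spoke of its second. Serve every other demand by driving to its request and back.

The length of each trip equals the weight it serves. So a trip whose first demand is $j$ can start at time $t_j+4$; for a pair, this is exactly when the second demand is released. All flow times are then at most $7$.

With the true value of $\eta$, each trip needs at most three additional paths inside $A$ or $V\setminus A$, of total length at most $3|V|\eta$. A vehicle makes at most $N(2b+2)$ trips, so its total delay is at most $1$.
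\end{proof}

\subsection{Analysis of Online Algorithms}
Fix a tidy deterministic online algorithm. A trip traverses the four edges of a spoke with multiplicities of equal parity; say that it is \emph{odd on} the spoke if this parity is odd. The first edges of the spokes of one copy form an edge cut. Hence every trip is odd on an even number of the spokes of each copy.

Consider the joker of phase $h$ in the first copy. Let $g_h=1$ if, less than $2b$ time units after its release, the algorithm starts a trip that serves it and is odd on its spoke. Otherwise let $g_h=0$. The bit $\xi_h$ first affects the input $4(b+1)$ time units after the release of this joker. So $g_h$ depends only on $\xi_1,\ldots,\xi_{h-1}$. Call phase $h$ \emph{bad} if $g_h+b+\xi_h$ is odd.

\begin{lemma}\label{lem:bad}
If at least $N/2$ phases are bad, then the algorithm has maximum flow time at least $2b$.
\end{lemma}
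\begin{proof}
Suppose that all flow times are less than $2b$. Then no trip serves two requests released $2b$ or more apart. In particular, no trip serves requests of two demands on the same spoke.

For a trip $P$ and a spoke $\sigma$, let $\lambda(P,\sigma)$ be the distance that $P$ drives on $\sigma$. If $P$ serves a request of a demand on $\sigma$, \emph{charge} the pair $(P,\sigma)$ to this unique demand. The \emph{waste} of a demand is the sum of $\lambda$ over the pairs charged to it, minus its weight. The waste of an uncharged pair is its value $\lambda$. Call a pair $(P,\sigma)$ odd if $P$ is odd on $\sigma$; an odd pair has $\lambda\ge4$. We have the following bounds.
\begin{itemize}
\item A joker has waste at least $0$, since reaching position $2$ and leaving the spoke takes distance at least $4$.
\item A filler has waste at least $0$, and at least $2$ if the pair charged to it is odd.
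\item A full demand has waste at least $0$, and at least $2$ unless exactly one odd pair is charged to it. Indeed, one odd pair contributes at least $4$, and two contribute at least $8$. If there is none, note that reaching all three positions requires at least three edges of the spoke. Each of them is then traversed at least twice, for a total of at least $6$.
\end{itemize}

Let $\calP_h$ be the set of trips that serve a request of the joker or of a full demand of phase $h$ in the first copy. The fillers separate these demands in different phases by more than $2b$ time units, so the sets $\calP_h$ are disjoint. Consider the odd pairs $(P,\sigma)$ with $P\in\calP_h$ and $\sigma$ in the first copy. Their number is even, and exactly $g_h$ of them are charged to the joker of phase $h$. By disjointness, none is charged to a joker or full demand of another phase. So if phase $h$ is bad, one of the following occurs:
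\begin{itemize}
\item some full demand of phase $h$ in the first copy is not charged exactly one odd pair; or
\item one of these odd pairs is uncharged, or is charged to a filler.
\end{itemize}
In each case we find a demand or a pair with waste at least $2$. Different phases give different ones, because the sets $\calP_h$ are disjoint and a filler is served by a single trip. Hence the total waste is at least $N$, and the vehicles drive at least $k\Lambda+N$ in total.

On the other hand, the last release is at time $\Lambda-2$, and every location is within distance $4$ of $o$. As the algorithm is tidy, all trips end by time $\Lambda+2b+2$. This gives $N\le k(2b+2)$, contradicting the choice of $N$.
\end{proof}

Against a deterministic algorithm, choose $\xi_1,\xi_2,\ldots$ in turn so that every phase is bad. Lemmas~\ref{lem:offline} and~\ref{lem:bad} give a ratio of at least $2b/8$, which proves (\ref{thm:LB}a).

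For (\ref{thm:LB}b), choose the bits independently and uniformly at random. For any deterministic algorithm, each phase is bad with probability $1/2$ conditioned on the earlier bits. So at least $N/2$ phases are bad with probability at least $1/2$, and the expected maximum flow time is at least $b$. A randomized algorithm is a distribution over deterministic ones. By averaging, its expected maximum flow time is at least $b$ for some fixed choice of the bits, while $F^*\le8$. This completes the proof of Theorem~\ref{thm:LB}.

\end{document}
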